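\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Relative position of centers of mass]{The relative position of the centers of mass of a convex body and its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of heights at which the centers of mass $c(K)$ and $c(\partial K)$ can lie when a convex body $K\subset\R^n$ is contained in a given slab. The width bound of Myroshnychenko, Ryabogin, Tatarko, and Yaskin corresponds to one pair of supporting lines of this region. Other supporting lines give the optimal inclusion $c(\partial K)\in\frac{n-1}{2n}K\cap(-\frac12K)$ when $c(K)=0$. We also treat the curvature centroids of order $j\le n-2$. The best constant in the corresponding width bound is $1-\frac1{n-j}$ precisely when $2j+1\le n$, and otherwise exceeds this value by at most $e^{-(n-j)}/(n-j)$.
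\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a convex body in $\R^n$, $n\ge2$. We denote by $\av_K f$ the mean of a function $f$ with respect to volume on $K$, and by $\av_{\partial K}f$ its mean with respect to surface area. The centroids of the body and of its boundary are
\[
c(K)=\av_K x,\qquad c(\partial K)=\av_{\partial K}x .
\]
For $u\in S^{n-1}$, we call $\ip xu$ the \emph{height} of $x$ and write $w_K(u)$ for the width of $K$ in the direction $u$.

The problem of comparing these points goes back to Croft, Falconer, and Guy \cite[Problem~A25]{CFG}. Nazarov, Ryabogin, and Yaskin \cite{NRY} found the optimal width bound in the plane. Recently Myroshnychenko, Ryabogin, Tatarko, and Yaskin \cite{MRTY} extended it to all dimensions by proving that
\begin{equation}\label{eq:known}
|\ip{c(\partial K)-c(K)}u|\le D_n\,w_K(u).
\end{equation}
The constant $D_n$, introduced in \cite{MTY}, is optimal and is defined as follows. Put $\ell_s(t)=1-t+st$ for $s\ge0$, put $\ell_\infty(t)=t$, and let
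\[
I_i(s)=\int_0^1t^i\ell_s(t)^{n-2}\,dt,\qquad
p_s=\frac{I_1(s)}{I_0(s)},\qquad \theta_s=\frac{I_2(s)}{I_1(s)}.
\]
Then $D_n=\max_{0\le s\le\infty}(\theta_s-p_s)$.

Inequality \eqref{eq:known} does not take into account where $c(K)$ is located. In this paper we find the exact range of the height of $c(\partial K)$ for every given height of $c(K)$. As $s$ runs over $[0,1]$, the number $\theta_s$ increases from $\frac2{n+1}$ to $\frac23$. Define $\Psi_n$ on $[0,1]$ by
\[
\Psi_n(\theta)=
\begin{cases}
\Lambda_0(\theta):=\frac{n+1}{2n}\,\theta,&0\le\theta\le\frac2{n+1},\\[2pt]
p_s,&\theta=\theta_s,\ 0\le s\le1,\\[2pt]
\Lambda_1(\theta):=\frac{3\theta-1}2,&\frac23\le\theta\le1.
\end{cases}
\]
For $n=2$ the middle piece is a single point. For $n=3$ it is $\Psi_3(\theta)=\frac1{6(1-\theta)}$ on $[\frac12,\frac23]$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $u\in S^{n-1}$, and $\theta,p\in\R$. There exists a convex body $K\subset\{x\in\R^n:0\le\ip xu\le1\}$ with
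\[
\ip{c(K)}u=\theta,\qquad \ip{c(\partial K)}u=p
\]
if and only if $0<\theta<1$ and
\begin{equation}\label{eq:main}
\Psi_n(\theta)<p<1-\Psi_n(1-\theta).
\end{equation}
\end{theorem}

The function $\Psi_n$ is convex, so each of its supporting lines gives a sharp linear inequality. The line of slope $1$ gives \eqref{eq:known}, while $\Lambda_0$ and $\Lambda_1$ give two inclusions.

\begin{corollary}\label{cor}
Inequality \eqref{eq:known} is always strict. Moreover, if $c(K)=0$, then
\[
c(\partial K)\in\frac{n-1}{2n}\,K\qquad\text{and}\qquad c(\partial K)\in-\frac12\,K,
\]
and both factors are optimal in every dimension.
\end{corollary}

The boundary centroid is one member of a classical family. For $0\le j\le n-1$, let $c_j(K)$ be the barycenter of the $j$th curvature measure $C_j(K,\cdot)$; see \cite[Sections~4.2 and~5.4]{Sch}. For smooth $K$, this measure has density proportional to the $(n-1-j)$th elementary symmetric function of the principal curvatures. Thus $c_{n-1}(K)=c(\partial K)$, and $c_0(K)$ is the Steiner point. Set
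\[
E_{n,j}=\sup_{K,u}\frac{|\ip{c_j(K)-c(K)}u|}{w_K(u)},
\]
so that $E_{n,n-1}=D_n$. Our second result concerns the remaining indices.

\begin{theorem}\label{thm:curv}
Let $0\le j\le n-2$ and $k=n-j$. Then
\begin{equation}\label{eq:curv}
1-\frac1k\le E_{n,j}\le1-\frac1k+\frac1k\Bigl(1-\frac k{j+1}\Bigr)_+^{j+1}.
\end{equation}
The equality $E_{n,j}=1-\frac1k$ holds if and only if $2j+1\le n$.
\end{theorem}

In particular, the sharp constant for the Steiner point is $\frac{n-1}n$, and all the constants are determined for $n\le3$. The last term in \eqref{eq:curv} never exceeds $e^{-k}/k$.

Two questions are left open. We do not find the exact value of $E_{n,j}$ for $\frac{n-1}2<j\le n-2$. Also, one may require both sides of the slab in Theorem~\ref{thm:main} to support $K$, which forces $\frac1{n+1}\le\theta\le\frac n{n+1}$. We show that the lower bound in \eqref{eq:main} then remains optimal for $\theta\le\frac23$, but we do not determine the optimal bound under this restriction for $\theta>\frac23$.

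Section~\ref{sec:outline} describes the method. The necessity of \eqref{eq:main} is derived in Section~\ref{sec:bounds} and its sufficiency in Section~\ref{sec:sharp}. Sections~\ref{sec:oned} and~\ref{sec:loc} prove the auxiliary statements used there. Theorem~\ref{thm:curv} is proved in Section~\ref{sec:curv}.

\section{Outline of the proof}\label{sec:outline}

From now on we write $\Psi=\Psi_n$. As in \cite{MRTY}, we express both centroids through the midpoints of parallel chords. This reduces the theorem to the following strengthening of \cite[Proposition~2.1]{MRTY}.

\begin{proposition}\label{prop:base}
Let $\Omega\subset\R^{n-1}$ be a bounded open convex set, and let $0\le a\le b\le1$ on $\Omega$, where $a$ is convex, $b$ is concave, and $a\not\equiv b$. With $h=b-a$ and $m=(a+b)/2$, we have
\[
\av_\Omega m\ge\Psi\left(\frac{\av_\Omega(hm)}{\av_\Omega h}\right).
\]
\end{proposition}

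We also need the basic properties of $\Psi$.

\begin{lemma}\label{lem:psi}
The function $\Psi$ is convex, and $p_s\ge\Psi(\theta_s)$ for all $s\in[0,\infty]$.
\end{lemma}

Since $\Psi(0)=0$, $\Psi(\frac23)=\frac12$, and $\Psi(1)=1$, convexity gives
\begin{equation}\label{eq:psi}
\max\{\Lambda_0(\theta),\Lambda_1(\theta)\}\le\Psi(\theta)\le\max\{\tfrac34\theta,\Lambda_1(\theta)\}\le\theta .
\end{equation}

Again following \cite{MRTY}, we use localization to pass to an interval with the weight $\ell_s^{n-2}$. The one-dimensional argument of that paper relies on the convexity of a quadratic functional, which is lost for supporting lines of slope less than $1$. Instead, we sweep the region between the graphs of $a$ and $b$ by a pencil of lines. Each infinitesimal wedge contributes a point above the graph of $\Psi$. The cases in which the sweep does not suffice are handled by passing to a shortest interval on which the inequality fails.

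\section{Proof of the bounds in Theorem~\ref{thm:main}}\label{sec:bounds}

Here we assume Proposition~\ref{prop:base} and Lemma~\ref{lem:psi}. Let $K$ lie in the slab, and let $\theta$ and $p$ be the heights of $c(K)$ and $c(\partial K)$. Clearly $0<\theta<1$. By reflecting the slab, we see that it suffices to prove $p>\Psi(\theta)$.

\subsection{The inequality}
For $v\in S^{n-1}$, let $\Omega_v$ be the relative interior of the projection $P_{v^\perp}K$. For $y\in\Omega_v$, let $x_\pm(y)$ be the endpoints of the chord $K\cap(y+\R v)$. If $\nu$ is the outer unit normal and $f$ is bounded and measurable, the area formula gives
\[
\int_{\partial K}f\,|\ip\nu v|\,dS=\int_{\Omega_v}\bigl(f(x_-)+f(x_+)\bigr)\,dy .
\]
Integrating in $v$, and dividing by the same identity for $f=1$, we get
\begin{equation}\label{eq:cauchy}
\av_{\partial K}f=\int_{S^{n-1}}\av_{\Omega_v}\frac{f(x_-)+f(x_+)}2\,d\mu_K(v),
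\end{equation}
where $\mu_K$ is the probability measure with density proportional to $|\Omega_v|$.

Suppose that $\ip uv\ne0$, and let $a<b$ be the heights of the endpoints of the chord over $y$. Then $a$ is convex and $b$ is concave on $\Omega_v$. The chord has length $h/|\ip uv|$, and its midpoint has height $m$. Hence $\theta=\av_{\Omega_v}(hm)/\av_{\Omega_v}h$, and Proposition~\ref{prop:base} yields
\begin{equation}\label{eq:pv}
p(v):=\av_{\Omega_v}m\ge\Psi(\theta).
\end{equation}
By \eqref{eq:cauchy}, $p=\int p(v)\,d\mu_K(v)\ge\Psi(\theta)$.

\subsection{Strictness}
Suppose that $p=\Psi(\theta)$. Then equality holds in \eqref{eq:pv} for almost every $v$. Let $\Lambda$ be a supporting line of $\Psi$ at $\theta$, and let $\alpha>0$ be its slope. Let $B$ be the lowest face of $K$, let $z_0$ be its height, and let $x_0\in B$ be an extreme point. Denote by $U$ the open set of directions from $x_0$ to interior points of $K$. Fix $v\in U$ with $p(v)=\Psi(\theta)$; all means below are over $\Omega_v$.

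Since $x_0$ is extreme, it can be cut off by a hyperplane so that the removed cap has diameter less than $\varepsilon$. For small $\varepsilon$, a fixed positive multiple of $v$ translates this cap into the interior of the remaining body. Thus the cut changes neither $\Omega_v$ nor $b$, and it increases $\av a$ by some $\delta>0$. It increases $p(v)$ by $\delta/2$, and it increases $\theta$ by $\delta(\theta-\bar z)/(\av h-\delta)$, where $\bar z\le z_0+\varepsilon$ is the mean height of the cap. Applying \eqref{eq:pv} to the truncated body and using $\Psi\ge\Lambda$, we obtain
\[
\frac\delta2\ge\alpha\,\frac{\delta(\theta-\bar z)}{\av h-\delta}.
\]
Letting $\varepsilon\to0$ gives $\av h\ge2\alpha(\theta-z_0)$. Consequently,
\[
\av a=p(v)-\tfrac12\av h\le\Lambda(\theta)-\alpha(\theta-z_0)=\Lambda(z_0)\le z_0 ,
\]
so $a\equiv z_0$.

Thus, for almost every $v\in U$, every line parallel to $v$ through an interior point $q$ of $K$ meets $B$. It follows that $B\ne\{x_0\}$. Fixing $q$, we also get $\ip uv\ge(\ip qu-z_0)/\diam K$ for almost every $v\in U$, and hence on the closure of $U$. But this closure contains the direction from $x_0$ to another point of $B$, which is orthogonal to $u$. This contradiction proves \eqref{eq:main}. \qed

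\section{Sharpness}\label{sec:sharp}

Take $u=e_1$. We use thin bodies of the kind considered in \cite{MTY,MRTY}:
\begin{equation}\label{eq:thin}
K_{s,\varepsilon}=\{(t,y,x)\in[0,1]\times\R^{n-2}\times\R:\ \|y\|_\infty\le\ell_s(t),\ 0\le x\le\varepsilon t\}.
\end{equation}
The height of $c(K_{s,\varepsilon})$ is $\theta_s$. Apart from the faces $x=0$ and $x=\varepsilon t$, the boundary has area $O(\varepsilon)$. Hence the height of $c(\partial K_{s,\varepsilon})$ tends to $p_s$ as $\varepsilon\to0$. For $0\le s\le1$, this gives the middle piece of the graph of $\Psi$.

For $0<\lambda\le1$, apply the map $t\mapsto\lambda t$ to $K_{0,\varepsilon}$ and the map $t\mapsto1-\lambda(1-t)$ to $K_{1,\varepsilon}$. The same computation gives the two linear pieces. So for each $\theta\in(0,1)$ there are bodies in the slab with centroid at height $\theta$ and with $p$ arbitrarily close to $\Psi(\theta)$.

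Now compress such a body by $t\mapsto\theta+\lambda(t-\theta)$. It stays in the slab, its centroid does not move, and $p$ varies continuously and tends to $\theta$ as $\lambda\to0$. Thus every $p\in(\Psi(\theta),\theta)$ occurs. A ball gives $p=\theta$, and reflection gives the remaining values. This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
The bodies \eqref{eq:thin} touch both sides of the slab and cover the range $\frac2{n+1}\le\theta\le\frac23$. For $\theta=\frac{1+\kappa}{n+1}$ with $0\le\kappa<1$, one can use
\[
\{(z,Rt,Ry):0\le t\le1,\ \|y\|_\infty\le1-t,\ \kappa t\le z\le t\},
\]
with height $z$. These bodies also touch both sides, and $p\to\frac{1+\kappa}{2n}=\Psi(\theta)$ as $R\to\infty$. This justifies the assertion about supporting hyperplanes made in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor}]
The slope of $\Lambda_0$ is less than $1$ and that of $\Lambda_1$ is greater than $1$, so $\theta-\Psi(\theta)$ attains its maximum on the middle piece. By Lemma~\ref{lem:psi}, this maximum is $D_n$. Hence \eqref{eq:main} gives $|p-\theta|<D_n$.

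Let $c(K)=0$, and let $h_K$ be the support function of $K$. Apply Theorem~\ref{thm:main}, after rescaling, to the narrowest slab orthogonal to $u$ that contains $K$. The inequalities $p>\Lambda_0(\theta)$ and $p>\Lambda_1(\theta)$ become
\[
\ip{c(\partial K)}{-u}<\frac{n-1}{2n}\,h_K(-u),\qquad \ip{-c(\partial K)}u<\frac12\,h_K(u).
\]
Since $u$ is arbitrary, the inclusions follow. The bodies $K_{0,\varepsilon}$ and $K_{1,\varepsilon}$ show that the factors are optimal.
\end{proof}

\section{One-dimensional comparison inequalities}\label{sec:oned}

Call a probability density $\omega$ on $[0,1]$ \emph{admissible} if it is proportional to $\ell_s^{n-2}$ for some $s\in[0,\infty]$, and write $A(f)=\int_0^1f\omega\,dt$. Admissible densities are monotone. Their class is preserved by the reflection $t\mapsto1-t$, which replaces $s$ by $1/s$, and by restriction to a subinterval followed by rescaling. We will use the identity
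\begin{equation}\label{eq:sym}
p_s\bigl(p_s-\Lambda_1(\theta_s)\bigr)=\tfrac32A\bigl(t(1-t)\bigr)-A(t)A(1-t),
\end{equation}
which follows from $A(t)=p_s$ and $A(t^2)=p_s\theta_s$.

\subsection{Convexity of $\Psi$}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
For $n=2$ the lemma is obvious, so let $n\ge3$. The derivatives $dp_s/ds$ and $d\theta_s/ds$ are the covariances of the increasing functions $t$ and $(n-2)t/\ell_s(t)$ with respect to the normalized weights $\ell_s^{n-2}$ and $t\ell_s^{n-2}$, respectively. They are therefore positive for $s>0$. At $s=1$ they equal $\frac{n-2}{12}$ and $\frac{n-2}{18}$. Hence $\Lambda_1$ is tangent to the curve $(\theta_s,p_s)$ at $s=1$.

Integration by parts gives
\[
n(1-s)p_s=1-\frac{s^{n-1}}{I_0},\qquad (n+1)(1-s)\theta_s=2-\frac{s^{n-1}}{I_1}.
\]
Since $n-1\ge2$, the line $\Lambda_0$ is tangent to the curve at $s=0$. Thus $\Psi$ is differentiable on $(0,1)$. Also, $p_s<\frac12$ for $0<s<1$, so
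\[
2n(1-s)\bigl(p_s-\Lambda_0(\theta_s)\bigr)=s^{n-1}\Bigl(\frac1{I_1}-\frac2{I_0}\Bigr)>0 .
\]
Checking $s=1$ directly, we find that
\begin{equation}\label{eq:above0}
p_s>\Lambda_0(\theta_s),\qquad 0<s\le1 .
\end{equation}

We claim that, for any $\Lambda(\theta)=\alpha\theta-\beta$, the function $p_s-\Lambda(\theta_s)$ has at most three zeros in $(0,\infty)$, counted with multiplicity. Put
\[
M_i(s)=(1-s)^{i+1}I_i(s)=\int_s^1(1-r)^ir^{n-2}\,dr .
\]
This is a constant plus $s^{n-1}$ times a polynomial of degree $i$. Therefore the polynomial
\[
(1-s)^4I_0I_1\bigl(p_s-\Lambda(\theta_s)\bigr)=M_1^2-\alpha M_0M_2+\beta(1-s)M_0M_1
\]
involves only the exponents $0,1,n-1,n,n+1,2n-2,2n-1,2n$. It is not identically zero, because the curve has two different tangents. By Descartes' rule of signs it has at most seven positive zeros. Four of them come from $(1-s)^4$, and the claim follows.

The function $p_s-\Lambda_1(\theta_s)$ has a double zero at $s=1$. By \eqref{eq:sym}, its product with $p_s$ is invariant under $s\mapsto1/s$. Any other positive zero would thus give four zeros in all. The value at $s=0$ is $\frac{(n-1)(n-2)}{2n(n+1)}>0$. Hence
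\begin{equation}\label{eq:above1}
p_s>\Lambda_1(\theta_s),\qquad s\in[0,\infty]\setminus\{1\}.
\end{equation}
As $\theta_s>\frac23$ for $s>1$, this proves that $p_s\ge\Psi(\theta_s)$ for all $s$.

By \eqref{eq:above0} and \eqref{eq:above1}, $\Psi\ge\max\{\Lambda_0,\Lambda_1\}$. So the greatest convex minorant of $\Psi$ agrees with $\Psi$ on both linear pieces. If $\Psi$ were not convex, some line would be tangent to its graph at two points $\theta_{s'}<\theta_{s''}$ with $s',s''\in[0,1]$. If $s'=0$, this line is $\Lambda_0$, contrary to \eqref{eq:above0}. If $s''=1$, it is $\Lambda_1$, contrary to \eqref{eq:above1}. Otherwise we have two double zeros, contrary to the claim.
\end{proof}

\subsection{Sweeping by a pencil of lines}
All functions in the rest of this section are continuous. Fix a supporting line $\Lambda(\theta)=\alpha\theta-\beta$ of $\Psi$, and put
\[
J(f)=A(f)^2-\alpha A(f^2)+2\beta A(f).
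\]
For $f\le g$ with $f\not\equiv g$, let
\[
\theta(f,g)=\frac{A(g^2-f^2)}{2A(g-f)},\qquad p(f,g)=\frac{A(f+g)}2 .
\]
We call $\Delta(f,g)=p(f,g)-\Lambda(\theta(f,g))$ the \emph{excess} of the pair. Then
\begin{equation}\label{eq:excess}
J(g)-J(f)=2A(g-f)\,\Delta(f,g).
\end{equation}

The next lemma develops the differentiation along piecewise affine functions used in \cite[Lemma~5.2]{MRTY}.

\begin{lemma}\label{lem:pencil}
Let $0\le a\le b\le1$, where $a$ is convex, $b$ is concave, and $a(0)\le b(1)$. If $A(b)\le b(1)$, or if $\omega$ is nonincreasing, then $J(a)\le J(b)$.

In particular, $J(a)\le J(b)$ whenever $b$ is monotone, without the assumption $a(0)\le b(1)$.
\end{lemma}

\begin{proof}
The last assertion follows from the first after a reflection that makes $b$ nondecreasing.

Put $a_0=a(0)$, and note that $b\ge a_0$ on $[0,1]$. For almost every $r\in[0,a_0]$,
\[
\frac d{dr}J(\max\{a,r\})=2A(\mathbf 1_{\{a<r\}})\bigl(A(\max\{a,r\})-\Lambda(r)\bigr)\ge0,
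\]
since $\Lambda(r)\le r$. Hence $J(a)\le J(\max\{a,a_0\})$. Next, for $\sigma\ge0$, let
\[
f_\sigma(t)=\min\bigl\{b(t),\max\{a(t),a_0+\sigma t\}\bigr\}.
\]
Then $f_0=\max\{a,a_0\}$, and $f_\sigma\to b$ on $(0,1]$ as $\sigma\to\infty$. It suffices to show that the Lipschitz function $\sigma\mapsto J(f_\sigma)$ has nonnegative derivative almost everywhere.

The quotient $(a(t)-a_0)/t$ is nondecreasing and $(b(t)-a_0)/t$ is nonincreasing. So the set of $t\in(0,1)$ with $a(t)<a_0+\sigma t<b(t)$ is an interval $(0,\tau)$. If it is empty, the derivative vanishes. Otherwise
\[
\frac d{d\sigma}J(f_\sigma)=2A(t\mathbf 1_{(0,\tau)})\bigl(A(f_\sigma)-\Lambda(\theta^*)\bigr),
\]
where we denote by $\theta^*$ and $p^*$ the means of $a_0+\sigma t$ over $(0,\tau)$ with the weights $t\omega$ and $\omega$, respectively. Put $\rho=a_0+\sigma\tau\le1$. Rescaling $(0,\tau)$ shows that, for some $s\in[0,\infty]$,
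\[
(\theta^*,p^*)=(1-\rho)(0,0)+(\rho-a_0)(\theta_s,p_s)+a_0(1,1).
\]
This is a convex combination of points lying on or above the graph of $\Psi$. Hence $\Lambda(\theta^*)\le p^*$, and it remains to prove that $A(f_\sigma)\ge p^*$.

This is clear if $\tau=1$. Otherwise let $q$ be the $\omega$-mean of $f_\sigma$ over $(\tau,1)$. We show that $q\ge p^*$. Suppose instead that $q<p^*$, so that
\[
q<A(f_\sigma)<p^*\le\rho .
\]
If $a(\tau)=\rho$, then $f_\sigma=a\ge\rho$ on $(\tau,1)$, which is impossible. Thus $b(\tau)=\rho$ and $f_\sigma=b$ on $(\tau,1)$. Concavity gives $q\ge\min\{\rho,b(1)\}$, so $b(1)\le q<\rho$. It follows that $A(b)\ge A(f_\sigma)>b(1)$.

By hypothesis, $\omega$ must then be nonincreasing. On $[\tau,1]$ the function $b$ lies above its chord, which is decreasing. On $[0,\tau]$ the function $a_0+\sigma t$ is nondecreasing. Chebyshev's integral inequality therefore gives
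\[
q\ge\frac{\rho+b(1)}2\ge\frac{\rho+a_0}2\ge p^*,
\]
a contradiction.
\end{proof}

\subsection{Concave functions and their chords}
For a concave function $b:[0,1]\to[0,1]$, let $L(t)=(1-t)b(0)+tb(1)$ be its chord. We first treat the steepest supporting line. As in \cite[Lemma~5.4]{MRTY}, we split a convex function at its minimum.

\begin{lemma}\label{lem:steep}
If $\Lambda=\Lambda_1$, then $J(L)\le J(b)$.
\end{lemma}

\begin{proof}
In this case $J(1-g)=\frac12-Q(g)$, where $Q(g)=\frac32A(g^2)-A(g)^2$. We must show that $Q(g)\le Q(G)$ for the convex function $g=1-b$ and its chord $G$. Adding a constant $\mu\ge0$ to both functions increases $Q(G)-Q(g)$ by $\mu A(G-g)\ge0$. So we may assume that $g(t_0)=0$ for some $t_0$.

Write $g=g_0+g_1$, where $g_0$ vanishes on $[t_0,1]$ and $g_1$ vanishes on $[0,t_0]$. These functions are convex and monotone, with chords $G_0=g(0)(1-t)$ and $G_1=g(1)t$. Lemma~\ref{lem:pencil}, applied to $1-G_i\le1-g_i$, gives $Q(g_i)\le Q(G_i)$. Since $g_0g_1=0$, we have $Q(g)\le Q(g_0)+Q(g_1)$. Finally, by \eqref{eq:sym},
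\[
Q(G)-Q(G_0)-Q(G_1)=2g(0)g(1)\,p_s\bigl(p_s-\Lambda_1(\theta_s)\bigr)\ge0 .\qedhere
\]
\end{proof}

The choice of a shortest interval in the next proof is akin to the description of extremal needles by Fradelizi and Gu\'edon \cite{FG}.

\begin{lemma}\label{lem:cap}
For every supporting line $\Lambda$ of $\Psi$, we have $J(L)\le J(b)$.
\end{lemma}

\begin{proof}
By approximation, we may assume that $b$ is strictly concave. For a nondegenerate interval $I\subset[0,1]$, let $L_I$ be the chord of $b$ over $I$. Let $\Delta_I$ be the excess of $(L_I,b)$ computed with the normalized restriction of $\omega$ to $I$.

Suppose that $\Delta_{[0,1]}=-\delta<0$. The number $\Delta_I$ is continuous in the endpoints of $I$. Since $\Lambda(\theta)\le\theta$, it is at least $\min_Ib-\max_Ib$. Thus there is a shortest interval with $\Delta_I\le-\delta$. Rescale it to $[0,1]$ and orient it so that $b(0)\le b(1)$. Write
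\[
h=b-L,\qquad m=\frac{L+b}2,\qquad \theta=\theta(L,b),\qquad p=p(L,b).
\]

We claim that $\theta\le b(1)$. If not, then $m<\theta$ near both endpoints. The function
\[
x\mapsto\int_0^xh(m-\theta)\,\omega\,dt
\]
vanishes at $0$ and $1$, is negative near $0$, and is positive near $1$. So it vanishes at some $x\in(0,1)$. The restrictions of the pair $(L,b)$ to $[0,x]$ and $[x,1]$ then have the same value $\theta$, and $p$ is a weighted mean of their values of $p$. Hence on one of these two intervals, say $I$, the pair $(L,b)$ has excess at most $-\delta$.

By \eqref{eq:excess}, this excess is a weighted mean of the excesses of $(L,L_I)$ and $(L_I,b)$ on $I$. The first is nonnegative by Lemma~\ref{lem:pencil}, since $L_I$ is monotone. Therefore $\Delta_I\le-\delta$. This contradicts minimality and proves the claim.

Since $J(L)>J(b)$, Lemma~\ref{lem:pencil} shows that $A(b)>b(1)$ and that $\omega$ is increasing. As $L$ is nondecreasing, $A(L)\ge\frac12(b(0)+b(1))\ge\frac12\theta$. Thus
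\[
p=\frac{A(L)+A(b)}2\ge\frac34\,\theta .
\]
Lemma~\ref{lem:steep} gives $p\ge\Lambda_1(\theta)$ as well. By \eqref{eq:psi}, $p\ge\Psi(\theta)\ge\Lambda(\theta)$, although the excess is negative. This contradiction proves the lemma.
\end{proof}

\begin{proposition}\label{prop:needle}
Let $\omega$ be admissible, and let $0\le a\le b\le1$ on $[0,1]$, where $a$ is convex, $b$ is concave, and $a\not\equiv b$. Then $p(a,b)\ge\Psi(\theta(a,b))$.
\end{proposition}

\begin{proof}
Let $\Lambda$ support $\Psi$ at $\theta(a,b)$. The chord $L$ of $b$ satisfies $a\le L\le b$. Lemmas~\ref{lem:pencil} and~\ref{lem:cap} give $J(a)\le J(L)\le J(b)$, and \eqref{eq:excess} finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:base}}\label{sec:loc}

We use the localization lemma of Kannan, Lov\'asz, and Simonovits \cite[Corollary~2.4]{KLS} in the following form. Let $\varphi,\psi$ be continuous on the closure of a bounded open convex set $\Omega\subset\R^{n-1}$, with $\int_\Omega\varphi>0$ and $\int_\Omega\psi=0$. Then there are an affine map $\gamma:[0,1]\to\overline\Omega$ and an admissible density such that
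\[
A(\varphi\circ\gamma)>0,\qquad A(\psi\circ\gamma)=0 .
\]
For $n=2$ this is trivial.

Put $\theta=\av_\Omega(hm)/\av_\Omega h$ and suppose that $\av_\Omega m<\Psi(\theta)$. This strict inequality persists, with the new value of $\theta$, when $\Omega$ is replaced by a slightly smaller homothetic copy whose closure lies in $\Omega$. We may therefore assume that $a$ and $b$ are continuous and $h>0$ on $\overline\Omega$. Apply the localization lemma to $\varphi=\Psi(\theta)-m$ and $\psi=h(m-\theta)$. We obtain
\[
\theta(a\circ\gamma,b\circ\gamma)=\theta,\qquad p(a\circ\gamma,b\circ\gamma)<\Psi(\theta),
\]
contrary to Proposition~\ref{prop:needle}. \qed

\section{Curvature centroids}\label{sec:curv}

In this section $d=j+1$ and $k=n-j$, so a $d$-dimensional subspace has codimension $k-1\ge1$.

\subsection{Two auxiliary inequalities}
The first lemma extends to projections the Minkowski--Radon inequality $\max_Kf\le(n+1)\av_Kf$ for nonnegative affine $f$. Its proof uses Bonnesen's inequality; see \cite[Theorem~1.2]{BS}. If $Q,M\subset\R^{d+1}$ are convex bodies whose largest sections parallel to a fixed hyperplane have volumes $\mu_Q$ and $\mu_M$, then for $0<\lambda<1$,
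\begin{multline}\label{eq:bonnesen}
|(1-\lambda)Q+\lambda M|\\
\ge\bigl((1-\lambda)\mu_Q^{1/d}+\lambda\mu_M^{1/d}\bigr)^d\left((1-\lambda)\frac{|Q|}{\mu_Q}+\lambda\frac{|M|}{\mu_M}\right).
\end{multline}

\begin{lemma}\label{lem:fiber}
Let $F\subset\R^n$ be a $d$-dimensional subspace, and let $f\ge0$ be affine on $K$. For $q\in P_FK$, put $\bar f(q)=\max\{f(x):x\in K,\ P_Fx=q\}$. Then
\[
\av_{P_FK}\bar f\le k\av_Kf .
\]
\end{lemma}

\begin{proof}
We may assume that $f>0$. On the convex body
\[
M=\{(q,z):q\in P_FK,\ 0\le z\le\bar f(q)\},
\]
let $g(q,z)$ be the $(k-1)$-dimensional volume of $\{x\in K:P_Fx=q,\ f(x)\ge z\}$. By the Brunn--Minkowski inequality, $g^{1/(k-1)}$ is concave. Hence the sets $Q_r=\{g\ge r\}$, $0<r<\max g$, are convex bodies, and
\[
(1-\lambda)Q_r+\lambda M\subset Q_{(1-\lambda)^{k-1}r}.
\]
The function $g$ is nonincreasing in $z$. So the largest horizontal section of $Q_r$ is the one at $z=0$; call its volume $\mu_r$. Since $\mu_r\le\mu_M=|P_FK|$, inequality \eqref{eq:bonnesen} gives
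\[
|Q_{(1-\lambda)^{k-1}r}|\ge(1-\lambda)|Q_r|+\lambda\mu_r\av_{P_FK}\bar f .
\]
By Fubini's theorem, $\int|Q_r|\,dr=\int_Kf$ and $\int\mu_r\,dr=|K|$. Integrating in $r$, we get
\[
\bigl((1-\lambda)^{1-k}-(1-\lambda)\bigr)\av_Kf\ge\lambda\av_{P_FK}\bar f .
\]
Divide by $\lambda$ and let $\lambda\to0$.
\end{proof}

For $k\ge d$, the next lemma is contained in Larson's sharp Hermite--Hadamard inequality \cite{La}. We also need smaller $k$.

\begin{lemma}\label{lem:HH}
If $\Omega\subset\R^d$ is a convex body and $a:\Omega\to[0,1]$ is convex, then
\[
\av_\Omega a\le k\av_{\partial\Omega}a+\Bigl(1-\frac kd\Bigr)_+^d .
\]
\end{lemma}

\begin{proof}
For $d=1$ this follows directly from convexity, so let $d\ge2$. Fix a direction $v$, and take means over the projection $P_{v^\perp}\Omega$. Let $W(y)$ be the length of the chord over $y$, normalized so that $\av W=1$. Let $\zeta(y)\in[0,1]$ be the average of the values of $a$ at the endpoints of this chord. By convexity,
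\[
\av_\Omega a\le\av(W\zeta)\le k\av\zeta+\av(W-k)_+ .
\]
Let $T(r)$ be the relative volume of $\{W>r\}$. Since $W$ is concave, $T^{1/(d-1)}$ is concave where it is positive. Also $T(0)=1$ and $\int_0^\infty T=1$. The function $T_0(r)=(1-r/d)_+^{d-1}$ has the same value at $0$ and the same integral. By concavity, $T-T_0$ changes sign at most once, from positive to negative. Hence
\[
\av(W-k)_+=\int_k^\infty T\,dr\le\int_k^\infty T_0\,dr=\Bigl(1-\frac kd\Bigr)_+^d .
\]
It remains to average over $v$ using \eqref{eq:cauchy} for $\Omega$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:curv}}
Curvature measures are weakly continuous on compact convex sets \cite[Section~4.2]{Sch}. We may therefore assume that $K$ is of class $C^2_+$. Normalize so that the heights of its points fill $[0,1]$. For a $d$-dimensional subspace $F$, put
\[
a_F(q)=\min\{\ip xu:x\in K,\ P_Fx=q\},\qquad q\in P_FK .
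\]
This function is convex. Above each $q\in\partial(P_FK)$ lies exactly one point of $K$, and its height is $a_F(q)$.

We recall the projection formula for $C_j$. Under the Gauss map, $C_j(K,\cdot)$ corresponds to the measure on $S^{n-1}$ whose density at $\nu$ is the normalized $j$th elementary symmetric function of the radii of curvature. This density is the mean of $\det(\nabla^2h_K(\nu)|_H)$ over $j$-dimensional subspaces $H\subset\nu^\perp$. The determinant, in turn, is the density at $\nu$ of the surface area measure of $P_FK$, where $F=H\oplus\R\nu$. Integrating over the pairs $\nu\in F$, we find that
\begin{equation}\label{eq:kubota}
\ip{c_j(K)}u=\int\av_{\partial(P_FK)}a_F\,d\pi(F),
\end{equation}
where $\pi$ is the probability measure on the Grassmannian with density proportional to $|\partial(P_FK)|$. For $j=0$ the boundary consists of two points and carries counting measure.

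Let $\theta=\ip{c(K)}u$. Lemma~\ref{lem:fiber} for $f=1-\ip xu$, followed by Lemma~\ref{lem:HH}, gives
\[
k(1-\theta)\ge1-\av_{P_FK}a_F\ge1-k\av_{\partial(P_FK)}a_F-\Bigl(1-\frac kd\Bigr)_+^d .
\]
Averaging by means of \eqref{eq:kubota}, we obtain
\[
\ip{c(K)-c_j(K)}u\le1-\frac1k+\frac1k\Bigl(1-\frac kd\Bigr)_+^d .
\]
Applying this also to $-u$ proves the upper bound in \eqref{eq:curv}. Its last term vanishes when $d\le k$, that is, when $2j+1\le n$.

\subsection{Proof of the lower bound in Theorem~\ref{thm:curv}}
Let $\Omega\subset\R^d$ be a convex body with the origin in its interior and with gauge $\|\cdot\|_\Omega$. Let $a\ge0$ be convex on $\R^d$, with $a<1$ on $\Omega$. For small $\varepsilon>0$, consider the body
\[
K_\varepsilon=\{(q,z,w)\in\R^d\times\R\times\R^{k-2}:\ a(q)+|w|\le z\le1,\ \|q\|_\Omega+\varepsilon z\le1\},
\]
with height $z$. Its projection to $\R^d$ is $\Omega_\varepsilon=\{\|q\|_\Omega+\varepsilon a(q)\le1\}$. The only point of $K_\varepsilon$ above $q\in\partial\Omega_\varepsilon$ is $(q,a(q),0)$.

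Stretch $K_\varepsilon$ by $q\mapsto Rq$ and let $R\to\infty$. The height of the centroid does not change. After dilation by $1/R$, the stretched bodies converge to the $d$-dimensional set $\Omega_\varepsilon$, whose $j$th curvature measure is proportional to surface area on its relative boundary. Pull the normalized curvature measures of the stretched bodies back to $K_\varepsilon$. By weak continuity, every weak limit of these measures projects to normalized surface area on $\partial\Omega_\varepsilon$. Such a limit is carried by the points $(q,a(q),0)$. Hence the height of $c_j$ tends to $\av_{\partial\Omega_\varepsilon}a$.

Now let $\varepsilon\to0$. In the limit, the fiber above $q$ is a $(k-1)$-dimensional cone with volume proportional to $(1-a(q))^{k-1}$ and centroid at height $(k-1+a(q))/k$. All the bodies have width at most $1$ in the direction $z$. Therefore
\begin{equation}\label{eq:lower}
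E_{n,j}\ge1-\frac1k+\frac1k\,\frac{\av_\Omega\bigl(a(1-a)^{k-1}\bigr)}{\av_\Omega(1-a)^{k-1}}-\av_{\partial\Omega}a .
\end{equation}
The choice $a=0$ gives the lower bound in \eqref{eq:curv}.

Finally, suppose that $d>k$, and choose $t_0$ with $k/d<t_0<1$. Let $a_1=(t-t_0)_+$, and let $\Omega$ be the body $K_{0,\eta}$ from \eqref{eq:thin} in dimension $d$. We translate $\Omega$ and $a_1$ together so that the origin is an interior point. If $A$ denotes the mean on $[0,1]$ with the weight $(1-t)^{d-2}$, then $A(t)=1/d$, and
\[
\lim_{\eta\to0}\frac{\av_\Omega a_1}{\av_{\partial\Omega}a_1}=\frac{A(ta_1)}{A(t)A(a_1)}\ge d\,t_0>k .
\]
Fix $\eta$ so small that the ratio exceeds $k$. For $a=\delta a_1$, the right-hand side of \eqref{eq:lower} is
\[
1-\frac1k+\delta\Bigl(\frac1k\av_\Omega a_1-\av_{\partial\Omega}a_1\Bigr)+O(\delta^2),
\]
which is greater than $1-\frac1k$ for small $\delta>0$. This completes the proof of Theorem~\ref{thm:curv}. \qed

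\end{document}
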